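\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\cof}{\operatorname{cof}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rotations with constant Curl]{A short proof that rotations with constant Curl are constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A theorem of Ginster and Acharya states that a measurable field $R$ of rotations on a domain in $\R^3$ is constant if its distributional $\curl$ is constant. We prove this theorem by computing the divergence of the vector field $R^T \div R$ in two ways. One computation gives $|\curl R|^2$, and the other gives a non-positive number. The proof uses only vector calculus and interior regularity for the Laplacian. A second short computation with the same vector field extends the theorem to every dimension.
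\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A deformation of a connected body whose gradient is a rotation at every point is a rigid motion. For smooth deformations this is one of the oldest facts of continuum mechanics, see Shield \cite{Sh73}. Reshetnyak \cite{Re67} extended it to Sobolev maps, and Friesecke, James and M\"uller \cite{FJM02} turned it into an optimal estimate. For matrix fields which are not gradients, estimates of this kind with an additional $\curl$ term are due to M\"uller, Scardia and Zeppieri \cite{MSZ14} in the plane and to Lauteri and Luckhaus \cite{LL17} in higher dimensions.

Acharya \cite{A19} asked whether a field of rotations can have a constant non-zero $\curl$. In mechanical terms, the question is whether a nonlinear elastic body can carry a uniform dislocation density without stress. He showed that this is impossible for $C^2$ fields in the plane. Li \cite{Li20} treated three-dimensional fields under an additional structural assumption, and Bryant and Clelland \cite{BC20} studied a related problem for coframes of flat metrics. The three-dimensional question was settled by Ginster and Acharya \cite[Theorem 4.5]{GA}: on a connected open set $\Omega \subseteq \R^3$, a measurable field $R:\Omega \to SO(3)$ whose distributional $\curl$ is a constant matrix $\alpha$ is itself constant.

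Their proof, the only one known to us, has two parts. The first shows that $R$ is smooth. It applies the estimate of \cite{LL17} on a grid of small cubes to obtain a $BV$ bound, improves this to a Lipschitz bound, and then iterates a formula which expresses $\nabla R$ through $R$ and $\curl R$. The second part inserts that formula into the identity $\Delta |R|^2 = 0$, evaluates the resulting contractions, and compares the symmetric and skew-symmetric parts of $R^T\alpha$ and of the gradients of the rows of $R$.

Here we shorten both parts. The divergence of $R$ is a linear function of $R$ already in the sense of distributions. So $R$ solves a linear elliptic system with constant coefficients, and no rigidity estimate is needed to see that it is smooth. Next, the vector field $V = R^T \div R$, which looks quadratic in $R$, is also a linear function of $R$. Its divergence can therefore be read off in two ways, and the theorem follows from
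\begin{equation}\label{eq: idea}
|\alpha|^2 = \div V = |V|^2 - |\nabla R|^2 \leq 0.
\end{equation}
The formula for $\nabla R$ is not used, nor is the classical theorem for gradients.

Several ingredients come from earlier work. The equations \eqref{eq: div} and \eqref{eq: laplace} below, for $C^2$ fields, and the use of $\Delta|R|^2=0$ are from \cite[Proposition 4.3]{GA}. The identity for $|\nabla R|^2$ contained in \eqref{eq: idea} is equivalent to the one found there. Deriving smoothness from $\cof R = R$ and the Laplace equation is the standard argument for gradients, see \cite{Re67,FJM02}. Elliptic regularity is used in a similar way for Beltrami fields of constant length in \cite[Lemma 7]{LM20}. What we add is the derivation of \eqref{eq: idea} through $V$, and the observation that the linear system is available before any regularity is known. The field $V$ also leads to a proof in dimensions $n \geq 4$, a case which is not covered by \cite{GA} and which we have not found elsewhere.

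Section \ref{sec: notation} fixes the notation, and Section \ref{sec: 3d} contains the complete proof of the theorem of Ginster and Acharya. The last two sections serve only the extension to arbitrary dimension: Section \ref{sec: nd} treats $C^2$ fields, and Section \ref{sec: regularity} removes the smoothness assumption.

\section{Notation}\label{sec: notation}

The set $\Omega \subseteq \R^n$, $n \geq 2$, is always open, and functions which agree almost everywhere are identified. Repeated indices are summed. The standard basis of $\R^n$ is $e_1,\dots,e_n$. The $i$-th row of a matrix $A$, regarded as a column vector, is $A_i$. We put $A:B = \operatorname{tr}(A^TB)$ and $|A|^2 = A:A$.

For a vector field $f$ we write $(\nabla f)_{ab} = \partial_b f_a$ and $\Curl f = (\nabla f)^T - \nabla f$. If $n=3$, then $\curl f = \nabla \times f$ has the same entries as $\Curl f$, up to sign. On a matrix field $R$ the operators $\div$, $\curl$ and $\Curl$ act row by row, and $|\nabla R|^2 = \nabla R_i : \nabla R_i = \partial_k R : \partial_k R$. Mollifications of $R$ are denoted by $R^\eps$ and are considered on compactly contained subsets of $\Omega$.

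We use two standard identities. The first,
\begin{equation}\label{eq: hodge}
\Delta f_b = \partial_b \div f + \partial_a (\Curl f)_{ab},
\end{equation}
holds for distributions, and for $n=3$ it reads $\Delta f = \nabla \div f - \curl\curl f$. The second,
\begin{equation}\label{eq: cross}
\div (f \times g) = g \cdot \curl f - f \cdot \curl g,
\end{equation}
holds for $C^1$ vector fields in dimension $3$.

We also use interior regularity for the Laplacian in the Sobolev spaces $H^m = W^{m,2}$. For every integer $m \geq 0$,
\begin{equation}\label{eq: elliptic}
u \in H^m_{loc}(\Omega) \ \text{ and } \ \Delta u \in H^{m-1}_{loc}(\Omega) \quad \Longrightarrow \quad u \in H^{m+1}_{loc}(\Omega).
\end{equation}
Indeed, for $\varphi \in C_c^\infty(\Omega)$ the product rule gives $(1-\Delta)(\varphi u) \in H^{m-1}(\R^n)$, and the Fourier transform then shows that $\varphi u \in H^{m+1}(\R^n)$.

\section{Rigidity of Measurable Rotation Fields in Dimension $\mathbf{3}$}\label{sec: 3d}

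We first establish the three relations in \eqref{eq: idea}.

\begin{proposition}\label{prop: 3d}
Let $\Omega \subseteq \R^3$ be open and let $R:\Omega \to SO(3)$ be measurable, with $\curl R = \alpha$ in the sense of distributions for a constant $\alpha \in \R^{3\times 3}$. Then $R$ is smooth, and the vector field $V = R^T \div R = (\div R_i)\, R_i$ satisfies
\begin{enumerate}[(i)]
\item $V = R_j \times \alpha_j$ and $\div V = |\alpha|^2$,
\item $\div V = |V|^2 - |\nabla R|^2$,
\item $|V|^2 \leq |\nabla R|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\curl R^\eps = \alpha$ and $R^\eps \to R$ in $L^2_{loc}$. Apply \eqref{eq: cross} to $R_2^\eps$ and $R_3^\eps$ and let $\eps \to 0$. Since $R_2 \times R_3 = R_1$, we obtain in the sense of distributions
\begin{equation}\label{eq: div}
\div R_1 = \alpha_2 \cdot R_3 - \alpha_3 \cdot R_2,
\end{equation}
and likewise after cyclic permutation of the indices. As $\alpha$ is constant, \eqref{eq: hodge} gives
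\begin{equation}\label{eq: laplace}
\Delta R_i = \nabla \div R_i.
\end{equation}
If $R \in H^m_{loc}$, then $\Delta R \in H^{m-1}_{loc}$ by \eqref{eq: div} and \eqref{eq: laplace}, and so $R \in H^{m+1}_{loc}$ by \eqref{eq: elliptic}. Starting from $m=0$, we conclude that $R$ is smooth.

(i) By \eqref{eq: div},
\[
R_1 \cdot (R_j \times \alpha_j) = \alpha_j \cdot (R_1 \times R_j) = \alpha_2 \cdot R_3 - \alpha_3 \cdot R_2 = \div R_1 = R_1 \cdot V,
\]
and likewise for $R_2$ and $R_3$. Hence $V = R_j \times \alpha_j$. Now \eqref{eq: cross} yields $\div V = \alpha_j \cdot \curl R_j = |\alpha|^2$.

(ii) Since $|R|^2 = 3$, we have $0 = \frac12 \Delta |R|^2 = R_i \cdot \Delta R_i + |\nabla R|^2$. The product rule and \eqref{eq: laplace} therefore give
\[
\div V = |\div R|^2 + R_i \cdot \nabla \div R_i = |V|^2 - |\nabla R|^2.
\]

(iii) The matrix $R^T \partial_k R$ is skew-symmetric, so it acts as $v \mapsto \omega_k \times v$ for some vector $\omega_k = (\omega_{k1},\omega_{k2},\omega_{k3})$. Then $|\nabla R|^2 = 2\sum_{k,l} \omega_{kl}^2$ and
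\[
V = (R^T \partial_k R)\, e_k = \omega_k \times e_k = (\omega_{32} - \omega_{23},\ \omega_{13} - \omega_{31},\ \omega_{21} - \omega_{12}).
\]
The claim follows from $(s-t)^2 \leq 2s^2 + 2t^2$.
\end{proof}

\begin{theorem}[Ginster and Acharya]\label{thm: 3d}
Let $\Omega \subseteq \R^3$ be open and connected. If $R:\Omega \to SO(3)$ is measurable and its distributional $\curl$ is constant, then $R$ is constant.
\end{theorem}

\begin{proof}
Put $\alpha = \curl R$. By Proposition \ref{prop: 3d} we have $|\alpha|^2 = |V|^2 - |\nabla R|^2 \leq 0$, so $\alpha = 0$. Then $V = 0$ by (i), and $\nabla R = 0$ by (ii).
\end{proof}

No boundedness or regularity of $\Omega$ is required. On an arbitrary open set the theorem applies to each connected component.

\begin{remark}
Let $R \in C^2(\Omega;SO(3))$ be arbitrary and put $\alpha = \curl R$. The computations in (i) and (ii) then give
\[
|\alpha|^2 - R:\curl \alpha = \div V = |V|^2 - |\nabla R|^2 + R : \curl \alpha,
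\]
and (iii) is unchanged. Thus every such field obeys the pointwise inequality
\[
|\curl R|^2 \leq 2\, R : \curl\curl R.
\]
For $C^2$ fields, the conclusion of Theorem \ref{thm: 3d} therefore holds as soon as $R:\curl\curl R \leq 0$, and in particular if $\curl\curl R = 0$.
\end{remark}

\section{Rigidity of Regular Rotation Fields in Arbitrary Dimension}\label{sec: nd}

The inequality $|V|^2 \leq |\nabla R|^2$ can fail for rotation fields in dimension $n \geq 4$. However, $V$ is still linear in $R$. In place of $\div V$, we compute the derivative of $|V|^2$ in the direction $V$ in two ways. In this section $\alpha_j = \Curl R_j$ is a skew-symmetric $n\times n$ matrix.

\begin{proposition}\label{prop: nd}
Let $R \in C^2(\Omega;SO(n))$ be such that $\alpha_1,\dots,\alpha_n$ are constant. Put
\[
d_i = \div R_i, \quad V = d_i R_i, \quad M = d_i \nabla R_i, \quad Y_j = (\nabla R_j) V, \quad Z_j = M^T R_j.
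\]
Then
\begin{enumerate}[(i)]
\item $V = \alpha_j R_j$,
\item $\frac12 V \cdot \nabla |V|^2 = (Y_j + Z_j) \cdot Y_j$,
\item $\frac12 V \cdot \nabla |V|^2 = -|M|^2 = - Z_j \cdot Z_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Differentiating $R_i \cdot R_j = \delta_{ij}$ gives
\begin{equation}\label{eq: skew}
(\nabla R_i)^T R_j = -(\nabla R_j)^T R_i,
\end{equation}
and in particular $(\nabla R_j)^T R_j = 0$.

(i) Applying $\partial_b$ to $R_{ja}R_{jb} = \delta_{ab}$, we find $(\nabla R_j) R_j + V = 0$. Hence
\[
V = \big((\nabla R_j)^T - \nabla R_j\big) R_j = \alpha_j R_j.
\]

(ii) Multiplying \eqref{eq: skew} by $d_i$ shows that $Z_j = -(\nabla R_j)^T V$. Consequently $\alpha_j V = -(Y_j + Z_j)$. By (i) we have $(\nabla V)V = \alpha_j Y_j$, and so
\[
\tfrac12 V \cdot \nabla |V|^2 = V \cdot \alpha_j Y_j = -(\alpha_j V) \cdot Y_j = (Y_j + Z_j) \cdot Y_j.
\]

(iii) We have $|V|^2 = d_i d_i$, and $\nabla d_i = \Delta R_i$ by \eqref{eq: hodge}. Using $d_i d_j\, \Delta (R_i \cdot R_j) = 0$, we obtain
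\[
\tfrac12 V \cdot \nabla |V|^2 = d_i d_j \, R_j \cdot \Delta R_i = - d_i d_j \, \nabla R_i : \nabla R_j = -|M|^2.
\]
Finally, $|M|^2 = Z_j \cdot Z_j$ because the $R_j$ form an orthonormal basis.
\end{proof}

\begin{theorem}\label{thm: nd}
Let $\Omega \subseteq \R^n$ be open and connected. If $R \in C^2(\Omega;SO(n))$ and $\Curl R$ is constant, then $R$ is constant.
\end{theorem}

\begin{proof}
Subtracting (iii) from (ii) in Proposition \ref{prop: nd} and completing the square gives
\[
0 = \sum_{j=1}^n \left( |Y_j|^2 + Y_j \cdot Z_j + |Z_j|^2 \right) = \sum_{j=1}^n \left|Y_j + \tfrac12 Z_j\right|^2 + \tfrac34 |M|^2.
\]
Hence $M = 0$, and $|\div R|^2 = \operatorname{tr} M = 0$. By \eqref{eq: hodge} the field $R$ is harmonic, so $|\nabla R|^2 = \frac12 \Delta |R|^2 = 0$.
\end{proof}

\section{Regularity of Rotation Fields in Arbitrary Dimension}\label{sec: regularity}

To apply Theorem \ref{thm: nd} to measurable fields we need the regularity theorem of \cite[Section 5]{GA}, which also has a proof without rigidity estimates. In its first half the Laplacian replaces the $BV$ argument. Its second half follows \cite{GA}, and formula \eqref{eq: koszul} is the one in \cite[Proposition 5.3]{GA}; see also \cite{NM08} for $n=3$.

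\begin{theorem}[Ginster and Acharya]\label{thm: regularity}
Let $k \geq 0$ be an integer and let $R:\Omega \to SO(n)$ be measurable. If the distributional $\Curl$ of $R$ is of class $C^k$, then $R$ is of class $C^{k+1}$.
\end{theorem}

\begin{proof}
The statement is local, so we may assume that $\Curl R$ is bounded. For a smooth matrix field $F$ consider the $1$-forms $\theta_i = F_{ia}\, dx_a$. Up to sign, the exterior derivative of $\bigwedge_{j \neq i} \theta_j$ equals $\div (\cof F)_i \, dx_1 \wedge \dots \wedge dx_n$. The Leibniz rule thus gives
\[
|\div \cof F| \leq C(n)\, |F|^{n-2}\, |\Curl F|.
\]
For $F = R^\eps$ the right-hand side is bounded uniformly in $\eps$, and $\cof R^\eps \to \cof R = R$ in $L^1_{loc}$. Hence $\div R \in L^\infty$. Now \eqref{eq: hodge} shows that $\Delta R \in H^{-1}_{loc}$, and \eqref{eq: elliptic} shows that $R \in H^1_{loc}$.

We may therefore differentiate $R^TR = Id$. It follows that $W_{abc} = (R^T \partial_a R)_{bc}$ is skew-symmetric in $b$ and $c$ almost everywhere. With
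\[
T_{abc} = W_{abc} - W_{cba} = R_{ib}\, (\Curl R_i)_{ac},
\]
this skew-symmetry gives
\begin{equation}\label{eq: koszul}
2 W_{abc} = T_{abc} + T_{bac} + T_{bca}.
\end{equation}
So the weak gradient of $R$ is a polynomial in $R$ and $\Curl R$. It is bounded, and hence $R$ is continuous. If $R \in C^m$ for some $0 \leq m \leq k$, then the weak gradient is of class $C^m$, that is, $R \in C^{m+1}$. Induction on $m$ completes the proof.
\end{proof}

Theorems \ref{thm: nd} and \ref{thm: regularity} together give the result in all dimensions.

\begin{corollary}
Let $n \geq 2$ and let $\Omega \subseteq \R^n$ be open and connected. If $R:\Omega \to SO(n)$ is measurable and its distributional $\Curl$ is constant, then $R$ is constant.
\end{corollary}

\end{document}
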